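\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\GC}{\Gamma_{\rm C}}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\SC}{\Sigma_{\rm C}}
\newcommand{\cv}{c_{\rm v}}
\newcommand{\J}[1]{[\![#1]\!]}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\stackrel{*}{\rightharpoonup}}
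\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Rate-independent adhesive contact with inertia and Signorini
conditions: energy conservation and the optimal heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two heat-conducting Kelvin--Voigt bodies joined by an adhesive
that debonds rate-independently. Energetic solutions are shown to exist
when inertia and the exact non-penetration condition are present
together. The key fact is that the contact reaction does no work, for
every weak solution and on every bounded Lipschitz domain. The heat
capacity is only required to satisfy
$\int_1^\infty\theta\,h(\theta)^{-1-2/d}\dd\theta<\infty$, where $h$ is
its primitive and $d$ is the dimension. This condition is optimal:
whenever it fails, there are integrable data that admit no energetic
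solution on any time interval.
\end{abstract}

\begin{keyword}
Adhesive contact \sep Signorini condition \sep inertia \sep energy
balance \sep energetic solution \sep nonexistence
\MSC 35K85 \sep 74A15 \sep 74M15 \sep 74M20 \sep 80A17
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider two viscoelastic bodies bonded along a surface by an elastic
adhesive. Where the adhesive is stretched to a threshold it breaks,
permanently and regardless of the speed of loading. The bodies conduct
heat, expand with temperature, and are warmed by viscosity and by
debonding. After separating they may collide, but they must not
interpenetrate.

A thermodynamically consistent small-strain model of this process is due
to Rossi and Roub\'\i\v cek \cite{RR1}. Their main result,
\cite[Thm.~5.1]{RR1}, provides an energetic solution under two
restrictions.
\begin{itemize}
\item[(a)] Either inertia is neglected, or the admissible displacement
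jumps form a linear space. Thus \emph{dynamic Signorini contact} is
excluded.
\item[(b)] The heat capacity lies between two powers of the temperature,
the lower one being $\theta^{\omega-1}$ with $\omega>2d/(d+2)$.
\end{itemize}
We remove (a), and we replace (b) by a condition that is necessary as
well as sufficient.

Restriction (a) is also present in the mixed-mode model \cite{RR2}. It
comes from the energy balance. For \emph{isothermal} dynamic contact of
Kelvin--Voigt bodies, weak solutions are known to exist \cite{Jar,KS},
also with rate-dependent adhesion \cite{SS}, where an energy inequality
is obtained, and with rate-independent adhesion \cite{Sca}. In the
thermal problem an inequality is not enough, since the viscous
dissipation is a heat source and has to be identified exactly. Petrov and
Schatzman proved the energy balance in one dimension \cite{PS1} and
studied the traces of solutions in a half-space \cite{PS2}. A proof for
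multidimensional bodies was proposed by Stewart and later withdrawn
\cite{Ste}. The question is recorded as open for bounded domains in
\cite[Rem.~2.6]{RT}, and we know of no later solution.
Proposition~\ref{p:work} settles it.

As for (b), the exponent $2d/(d+2)$ goes back to Roub\'\i\v cek's work on
bulk processes \cite{Rou}. For a single body without contact, Winkler
\cite{Win} recently constructed global generalized solutions for a much
larger class of heat capacities, including constant ones. In his concept
the strain rate need only be integrable, and the heat equation is
replaced by renormalized inequalities. Theorem~\ref{t:sharp} shows that,
for integrable data, some weakening of the solution concept is
unavoidable beyond our threshold.

Several of our tools are classical. Inequality \eqref{interp} reflects
the interpolation identity $[H^1,H^{-1}]_{1/2}=L^2$ of Lions and Magenes
\cite[Ch.~1]{LM}. Fractional time regularity of the velocity, obtained by
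interpolation, has long been used for compactness in contact problems
\cite{Jar,EJK}. Our observation is that it is exactly strong enough to
differentiate the contact condition in time. The truncation estimates for
the heat equation follow \cite{BG,BBG}, and the passage from an energy
equality to strong convergence follows \cite{Rou,RR1}. The exponent
$1+2/d$ is familiar from semilinear heat equations with measure data
\cite{BF}.

Sections~\ref{s:model} and~\ref{s:def} describe the model and its weak
formulation, and Section~\ref{s:main} states the results. The energy
balance is proved in Section~\ref{s:energy}. A regularized problem is
solved in Section~\ref{s:reg} and its limit is taken in
Section~\ref{s:limit}. Section~\ref{s:sharp} proves optimality.

\section{The model}\label{s:model}

Let $d\in\{2,3\}$, and let $\Omega=\Omega_+\cup\GC\cup\Omega_-\subset\R^d$
be a bounded Lipschitz domain, split by the interface $\GC$ into disjoint
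Lipschitz domains $\Omega_\pm$. The boundary $\partial\Omega$ consists of
a clamped part $\GD$ and a loaded part $\GN$. We put
\[
\Omega_*=\Omega_+\cup\Omega_-,\quad Q=(0,T)\times\Omega_*,\quad
\Sigma=(0,T)\times\partial\Omega,\quad \SC=(0,T)\times\GC .
\]
The normal $\nu$ points outward on $\partial\Omega$ and into $\Omega_+$
on $\GC$. The traces of $y$ on the two sides of $\GC$ are $y^\pm$, and
\[
\J y=y^+-y^-,\qquad \{y\}=\tfrac12(y^++y^-).
\]
Positive and negative parts are written with subscripts, $y=y_+-y_-$.

The unknowns are the displacement $u$, with linearized strain $e(u)$, the
temperature $\theta$, and the fraction $z\in[0,1]$ of intact bonds on
$\GC$. The stress, the internal heat production and the excess driving
force of debonding are
\begin{equation}\label{sigma}
\begin{gathered}
\sigma=\bbD e(\dot u)+\bbC e(u)-\bbB\theta,\qquad
s=\big(\bbD e(\dot u)-\bbB\theta\big){:}e(\dot u),\\
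p=\tfrac\kappa2|\J u|^2-a_0-a_1 .
\end{gathered}
\end{equation}
Here $\kappa$ is the stiffness of the adhesive, and $a_0$ and $a_1$ are
the stored and the dissipated part of the debonding energy.

\paragraph{Classical formulation}
The system reads
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot u-\dive\sigma=F,\qquad
\cv(\theta)\dot\theta-\dive\big(\bbK(e(u),\theta)\nabla\theta\big)=s+G
&&\text{in }Q,\\
&\J\sigma\nu=0,\qquad \sigma\nu-\kappa z\J u\in\partial I_{K(x)}(\J u)
&&\text{on }\SC,\\
&\partial I_{(-\infty,0]}(\dot z)+\partial I_{[0,1]}(z)+p\ni0
&&\text{on }\SC,\\
&(\bbK\nabla\theta)^\pm\cdot\nu=\eta(\J u,z)\J\theta\pm\tfrac12a_1\dot z
&&\text{on }\SC,
\end{align}
\end{subequations}
with $u=0$ on $\GD$, $\sigma\nu=f$ on $\GN$, and
$\bbK\nabla\theta\cdot\nu=g$ on $\partial\Omega$. The symbol $\partial I$
denotes the subdifferential of an indicator function. Signorini contact
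is the case $K(x)=\{\xi:\xi\cdot\nu(x)\ge0\}$. We refer to \cite{RR1} for
the derivation. The adiabatic term in $s$ carries the sign required by
energy conservation, as in \cite{RR2}.

\section{Enthalpy transformation and energetic solution}\label{s:def}

As in \cite{RR1}, we work with the enthalpy $w=h(\theta)$, where
\[
h(\theta)=\int_0^\theta\cv(\tau)\dd\tau,\qquad
\Theta(w)=h^{-1}(w_+),\qquad
\cK(e,w)=\frac{\bbK(e,\Theta(w))}{\cv(\Theta(w))}.
\]
Let $H=L^2(\Omega;\R^d)$, with product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and let
\begin{gather*}
V=\{y\in W^{1,2}(\Omega_*;\R^d):y=0\text{ on }\GD\},\qquad
V_0=W^{1,2}_0(\Omega_*;\R^d),\\
\mathbf K=\{\xi\in L^2(\GC;\R^d):\xi(x)\in K(x)\text{ a.e.}\},\qquad
\cC=\{y\in V:\J y\in\mathbf K\}.
\end{gather*}
The space $H$ embeds into $V_0^*$, and elements of $V^*$ act on $V_0$ by
restriction. The jump maps $V$ into $L^4(\GC;\R^d)$, and compactly into
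$L^q(\GC;\R^d)$ for $q<4$.

\medskip\noindent\textbf{Data qualification.}
The following hypotheses are in force throughout.
\begin{itemize}
\item[(A1)] $\bbC,\bbD$ are symmetric positive definite fourth-order
tensors, $\bbB$ is a symmetric matrix, $\varrho\ge0$, $\kappa>0$, and
$0\le a_0,a_1\in L^\infty(\GC)$. Each $K(x)\subset\R^d$ is closed and
convex.
\item[(A2)] $\cv:[0,\infty)\to(0,\infty)$ is continuous and
$h(\infty)=\infty$. The matrix $\cK$ is continuous, bounded and uniformly
positive definite. Moreover $\eta(\xi,z)=\eta_1(x,\xi)z+\eta_0(x,\xi)$,
with Carath\'eodory functions $0\le\eta_i\le C(1+|\xi|^{4/3})$.
\item[(A3)] The mechanical load is $L=F+\ell$, with $F\in L^1(0,T;H)$ and
$\ell\in W^{1,1}(0,T;V^*)$. If $\varrho=0$, then $F=0$ and $\GD$ meets
both $\partial\Omega_+$ and $\partial\Omega_-$ in positive measure. The
heat sources satisfy $0\le G\in L^1(Q)$ and $0\le g\in L^1(\Sigma)$.
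\item[(A4)] $u_0\in\cC$, $\dot u_0\in H$, $z_0\in L^\infty(\GC;[0,1])$,
and $0\le w_0=h(\theta_0)\in L^1(\Omega)$.
\end{itemize}
The functional $\ell$ contains the traction $f$ and, when $\varrho=0$,
also the bulk force. This covers the loads of \cite{RR1}. The bound on
the conductivity is stated for $\cK$, which is the form used in the
proofs of \cite{RR1}.

The mechanical energy and the dissipation by debonding are
\begin{align*}
\cE(t)&=\frac\varrho2\|\dot u(t)\|^2+\Phi(u(t),z(t)),\qquad
\cE_0=\frac\varrho2\|\dot u_0\|^2+\Phi(u_0,z_0),\\
\Phi(u,z)&=\frac12\int_{\Omega_*}\bbC e(u){:}e(u)
+\int_{\GC}z\Big(\frac\kappa2|\J u|^2-a_0\Big),\\
\cR(\tilde z-z)&=\int_{\GC}a_1(z-\tilde z)\qquad(\tilde z\le z).
\end{align*}
We call $z:[0,T]\to L^\infty(\GC)$ \emph{admissible} if $z(0)=z_0$ and
$0\le z(t)\le z(t')$ whenever $t'\le t$. For such $z$ and for
$\pi\in W^{1,1}(0,T;L^1(\GC))$ we set
\begin{equation}\label{It}
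I_t(\pi,z)=\int_{\GC}\big(z_0\pi(0)-z(t)\pi(t)\big)
+\int_0^t\!\!\int_{\GC}z\dot\pi .
\end{equation}
If $z$ is Lipschitz in time, this equals $\int_0^t\int_{\GC}\pi|\dot z|$.
The heat released by debonding is the nonnegative measure
$\mu_z=-a_1\partial_tz$ on $[0,T]\times\overline{\GC}$. It is determined
by $\int\zeta\dd\mu_z=I_T(a_1\zeta,z)$ for smooth $\zeta$. Finally, put
\begin{equation}\label{A}
\langle A(t),y\rangle=\int_{\Omega_*}\sigma{:}e(y)
+\int_{\GC}\kappa z\J u\cdot\J y-\langle\ell,y\rangle,\qquad y\in V.
\end{equation}

\begin{definition}[Energetic solution, cf.\ {\cite[Def.~4.1]{RR1}}]
\label{d:sol}
Let $u\in W^{1,2}(0,T;V)$ with $\varrho\dot u\in L^\infty(0,T;H)$ and
$u(0)=u_0$. Let $z$ be admissible. Let $w\ge0$ satisfy $w(0)=w_0$,
$\theta:=\Theta(w)\in L^2(Q)$ and
\[
w\in L^\infty(0,T;L^1(\Omega))\cap L^r(0,T;W^{1,r}(\Omega_*))
\cap{\rm BV}([0,T];W^{1,r'}(\Omega_*)^*)
\]
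for all $1<r<\frac{d+2}{d+1}$, where $r'=r/(r-1)$. The triple $(u,z,w)$
is an \emph{energetic solution} if the following hold.

(i) \emph{Momentum inclusion.} We have $u(t)\in\cC$ for all $t$, and
\begin{multline}\label{VI}
\varrho\big(\dot u(T),y(T)-u(T)\big)
+\int_0^T\Big(\langle A-F,y-u\rangle-\varrho(\dot u,\dot y-\dot u)\Big)\dd t\\
\ge\varrho\big(\dot u_0,y(0)-u_0\big)
\end{multline}
for all $\cC$-valued $y\in L^2(0,T;V)$ with
$\varrho y\in W^{1,2}(0,T;H)$.

(ii) \emph{Total energy inequality.}
\[
\cE(T)+\int_\Omega w(T)\le\cE_0+\int_\Omega w_0
+\int_0^T\langle L,\dot u\rangle\dd t+\int_QG+\int_\Sigma g .
\]

(iii) \emph{Semistability.} For a.a.\ $t$ and all $0\le\tilde z\le z(t)$,
\[
\Phi(u(t),z(t))\le\Phi(u(t),\tilde z)+\cR(\tilde z-z(t)).
\]

(iv) \emph{Enthalpy equation.} For all $r$ as above and all
$\zeta\in C([0,T];W^{1,r'}(\Omega_*))\cap W^{1,r'}(0,T;L^{r'}(\Omega))$,
\begin{multline}\label{heat}
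\int_\Omega w(T)\zeta(T)
+\int_Q\big(\cK(e(u),w)\nabla w\cdot\nabla\zeta-w\dot\zeta\big)
+\int_{\SC}\eta(\J u,z)\J\theta\J\zeta\\
=\int_\Omega w_0\zeta(0)+\int_Q(s+G)\zeta+\int_\Sigma g\zeta
+\int\{\zeta\}\dd\mu_z .
\end{multline}
\end{definition}

Integrals of $w(t)$ at a fixed time are duality pairings. If $\varrho>0$,
then \eqref{VI} gives $\ddot u\in L^1(0,T;V_0^*)$, and $\dot u(t)$ refers
to the weakly continuous $H$-valued representative. In (iii), the right
side minus the left side equals $\int_{\GC}(\tilde z-z(t))p(t)$. Hence
(iii) is equivalent to
\begin{equation}\label{semi}
z\,p_+=0\quad\text{a.e.\ on }\SC .
\end{equation}

\begin{remark}[Square integrability of $\theta$]\label{r:L2}
The condition $\theta\in L^2(Q)$ is not listed in \cite{RR1}, but for
$\bbB\ne0$ it is implicit there. Indeed, \eqref{VI} requires
$\theta\bbB{:}e(\varphi)\in L^1(Q)$ for every $\varphi$ in
$L^2(0,T;V_0)\cap W^{1,2}(0,T;H)$. In particular
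$\theta\in L^1_{\rm loc}(Q)$, and by the closed graph theorem the map
$\varphi\mapsto\theta\bbB{:}e(\varphi)$ is bounded. Choose $b\in\R^d$
with $\bbB b\cdot b\ne0$, and insert
$\varphi=j^{-1}\psi\,b\sin(jb\cdot x)$ with $\psi\in C_c^\infty(Q)$.
Letting $j\to\infty$ gives $\int_Q\theta|\psi|\le C\|\psi\|_{L^2(Q)}$.
\end{remark}

\section{Main results}\label{s:main}

Set $\gamma=1+2/d$. The condition on the heat capacity is
\begin{equation}\label{H}\tag{H}
\int_1^\infty\frac{\theta}{h(\theta)^{\gamma}}\dd\theta<\infty .
\end{equation}
We also need the number
\[
\delta_0=\int_{\GC}z_0\Big(\frac\kappa2|\J{u_0}|^2-a_0-a_1\Big)_+ ,
\]
which vanishes exactly when the initial state is semistable. Otherwise
part of the adhesive breaks at once, and $\delta_0$ is the excess energy
released by this.

\begin{theorem}[Existence]\label{t:ex}
Assume {\rm(A1)--(A4)} and \eqref{H}. Then there is an energetic solution
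such that $\varrho\dot u\in C([0,T];H)$ and, for every $t\in(0,T]$,
\begin{align}
\cE(t)+\int_0^t\!\!\int_{\Omega_*}s+\cR(z(t)-z_0)+\delta_0
&=\cE_0+\int_0^t\langle L,\dot u\rangle,\label{mech}\\
\cE(t)+\int_\Omega w(t)+\delta_0
&=\cE_0+\int_\Omega w_0+\int_0^t\Big(\langle L,\dot u\rangle
+\int_\Omega G+\int_{\partial\Omega}g\Big).\label{total}
\end{align}
If $\operatorname{ess\,inf}\theta_0>0$, then
$\operatorname{ess\,inf}_Q\theta>0$.
\end{theorem}

In particular, $\varrho>0$ may be combined with Signorini contact. For
semistable initial data, conservation of energy does not depend on how
the solution was constructed.

\begin{theorem}[Energy conservation]\label{t:all}
Assume {\rm(A1)--(A4)} and $\delta_0=0$. Then every energetic solution
has $\varrho\dot u\in C([0,T];H)$, satisfies \eqref{mech} for all $t$,
and satisfies Definition~\ref{d:sol}{\rm(ii)} with equality.
\end{theorem}

Let $L^1_+$ denote the complete metric space of nonnegative integrable
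functions. Call a pair $(w_0,G)$ \emph{solvable} if an energetic solution
exists on $[0,T']$ for some $T'\in(0,T]$.

\begin{theorem}[Optimality of \eqref{H}]\label{t:sharp}
Assume {\rm(A1)--(A4)}, with $\cK$ the identity matrix, $F=0$, $\ell=0$
and $u_0=\dot u_0=0$. Suppose that \eqref{H} fails. Then:
\begin{itemize}
\item[\rm(a)] for each $G$, the set of $w_0$ such that $(w_0,G)$ is
solvable is meagre in $L^1_+(\Omega)$;
\item[\rm(b)] for each $w_0$, the set of $G$ such that $(w_0,G)$ is
solvable is meagre in $L^1_+(Q)$.
\end{itemize}
\end{theorem}

By Baire's theorem, unsolvable data exist and are dense. Thus, for a
given heat capacity, \emph{energetic solutions exist for all
conductivities and data allowed by {\rm(A1)--(A4)} if and only if
\eqref{H} holds}. This is true both for $\varrho>0$ and for $\varrho=0$.

\begin{remark}[Examples]
Suppose that $\cv(\theta)\sim\theta^{\omega-1}(\log\theta)^\beta$ at
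infinity, with $\omega>0$. Then \eqref{H} holds precisely when
\[
\omega>\frac{2d}{d+2},\qquad\text{or}\qquad
\omega=\frac{2d}{d+2}\ \text{ and }\ \beta>\frac d{d+2}.
\]
In the plane, $\cv\sim(\log\theta)^\beta$ is therefore allowed exactly
for $\beta>1/2$. A constant heat capacity violates \eqref{H} in both
dimensions. No upper bound on $\cv$ is needed.
\end{remark}

\begin{remark}[What is not claimed]
Theorem~\ref{t:sharp} concerns integrable data, the class treated in
\cite{RR1}. We do not decide whether energetic solutions exist for
bounded $\theta_0$, $G$ and $g$ when \eqref{H} fails. Uniqueness is not
addressed either.
\end{remark}

\section{Energy balance and proof of Theorem~\ref{t:all}}\label{s:energy}

Because of the unknown contact reaction, the acceleration is controlled
only in $V_0^*$, whereas the velocity lies in $V$. The following operator
bridges this gap.

\begin{lemma}\label{l:P}
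There is a bounded self-adjoint operator $P$ on $H$ that satisfies
$(Py,y)\ge\|y\|^2$ and maps $V$ boundedly into $V_0$. Consequently,
\begin{equation}\label{interp}
\|y\|^2\le C\|y\|_{V_0^*}\|y\|_V\qquad\text{for all }y\in V.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat scalar functions on one bounded Lipschitz domain
$D$. For functions on the half-space $\R^d_+=\{x_d>0\}$, we use the
extension by reflection of Hestenes type \cite{Hes},
\[
Ey(x',-\tau)=-3y(x',\tau)+4y(x',2\tau),\qquad\tau>0.
\]
It is bounded in $L^2$ and, since $-3+4=1$, in $W^{1,2}$. Its
$L^2$-adjoint is
\[
E^*\varphi(x',\tau)=\varphi(x',\tau)-3\varphi(x',-\tau)
+2\varphi(x',-\tau/2).
\]
Since $1-3+2=0$, the adjoint maps $W^{1,2}(\R^d)$ boundedly into
$W^{1,2}_0(\R^d_+)$.

For Lipschitz $\psi$, the shear $(x',x_d)\mapsto(x',x_d+\psi(x'))$ is
bi-Lipschitz and preserves Lebesgue measure. Conjugating $E$ with it
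gives an extension with the same properties for the epigraph of $\psi$.

Choose finitely many $\chi_j\in C_c^\infty(\R^d)$ with $\sum\chi_j^2=1$
on $\overline D$, such that near the support of $\chi_j$ the set $D$
agrees with a rotated epigraph or with $\R^d$. Let $E_j$ be the
corresponding extension, or the identity in the latter case, and put
\[
Py=\sum_j\chi_jE_j^*E_j(\chi_jy).
\]
Then $P$ is self-adjoint and maps $W^{1,2}(D)$ boundedly into
$W^{1,2}_0(D)$. Moreover,
$(Py,y)=\sum\|E_j(\chi_jy)\|^2_{L^2(\R^d)}\ge\|y\|^2$. Finally,
$(Py,y)\le\|y\|_{V_0^*}\|Py\|_{V_0}$ gives \eqref{interp}.
\end{proof}

\begin{proposition}[The contact reaction does no work]\label{p:work}
Let $\cC\subset V$ be any convex set with $\cC+V_0\subset\cC$. Let
$A\in L^2(0,T;V^*)$ and $F\in L^1(0,T;H)$, with $F=0$ if $\varrho=0$.
Suppose that $u\in W^{1,2}(0,T;V)$ is $\cC$-valued and that
\begin{equation}\label{VI0}
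\int_0^T\Big(\langle A-F,\varphi\rangle
-\varrho(\dot u,\dot\varphi)\Big)\dd t\ge0
\end{equation}
whenever $\varphi\in W^{1,2}_0(0,T;V)$ and $u+\varphi$ is $\cC$-valued.
Then $\varrho\dot u\in C([0,T];H)$, and for all $t\in[0,T]$
\begin{equation}\label{work}
\frac\varrho2\|\dot u(t)\|^2+\int_0^t\langle A-F,\dot u\rangle
=\frac\varrho2\|\dot u(0)\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $v=\dot u$ and $D_\tau y(t)=y(t+\tau)-y(t)$. Steps 1 and 2 are
needed only if $\varrho>0$.

\emph{Step 1: continuity.} Both signs of any $\varphi\in C_c^1(0,T;V_0)$
are allowed in \eqref{VI0}. Hence $\dot v=\alpha+b$ in $V_0^*$, with
\[
\alpha=-A/\varrho\in L^2(0,T;V_0^*),\qquad b=F/\varrho\in L^1(0,T;H).
\]
Extend $v$ by even reflection at $0$ and $T$, and mollify in time. This
gives $v_\epsilon\to v$ in $L^2(0,T;V)$ with
$\dot v_\epsilon=\alpha_\epsilon+b_\epsilon$, where
$\alpha_\epsilon\to\alpha$ and $b_\epsilon\to b$ in the above spaces.
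For $y=v_\epsilon-v_{\epsilon'}$ we have
$\frac{\rm d}{{\rm d}t}(Py,y)=2(\dot y,Py)$. Integrating, and averaging
over the starting time, we obtain
\[
\|y\|_{C(H)}^2\le C\Big(\|y\|_{L^2(H)}^2
+\|\alpha_\epsilon-\alpha_{\epsilon'}\|_{L^2(V_0^*)}\|y\|_{L^2(V)}
+\|b_\epsilon-b_{\epsilon'}\|_{L^1(H)}\|y\|_{C(H)}\Big).
\]
So $(v_\epsilon)$ is Cauchy in $C([0,T];H)$, and $v\in C([0,T];H)$.

\emph{Step 2: half a time derivative.} By Lemma~\ref{l:P},
\begin{align*}
\|D_\tau v(t)\|^2&\le(D_\tau v(t),PD_\tau v(t))\\
&\le C\Big\|\int_t^{t+\tau}\!\alpha\,\Big\|_{V_0^*}\|D_\tau v(t)\|_V
+C\Big\|\int_t^{t+\tau}\!b\,\Big\|\,\|D_\tau v(t)\|.
\end{align*}
For a compact interval $J\subset(0,T)$ and small $|\tau|$, it follows that
\begin{equation}\label{half}
\frac1{|\tau|}\int_J\|D_\tau v\|^2\dd t
\le C\|\alpha\|_{L^2(V_0^*)}\|D_\tau v\|_{L^2(J;V)}
+C\|b\|_{L^1(H)}\|D_\tau v\|_{C(J;H)}.
\end{equation}
The right side tends to zero as $\tau\to0$.

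\emph{Step 3: forward and backward variations.} Let $\phi\in C_c^1(0,T)$
with $0\le\phi\le1$. For small $\tau$ of either sign, the function
$\varphi=\phi D_\tau u$ is allowed in \eqref{VI0}, because
\[
u(t)+\varphi(t)=(1-\phi(t))u(t)+\phi(t)u(t+\tau)\in\cC .
\]
Using $2(v,D_\tau v)=D_\tau(\|v\|^2)-\|D_\tau v\|^2$, we find
\[
\int_0^T\Big(\phi\langle A-F,D_\tau u\rangle-\varrho\dot\phi\,(v,D_\tau u)
-\frac\varrho2\phi\,D_\tau(\|v\|^2)
+\frac\varrho2\phi\|D_\tau v\|^2\Big)\dd t\ge0 .
\]
Divide by $\tau$ and let $\tau\to0$. We have $D_\tau u/\tau\to v$ in
$L^2_{\rm loc}(0,T;V)$ and, if $\varrho>0$, locally uniformly in $H$. In
the third term we move the difference onto $\phi$. The last term
disappears by \eqref{half}. Both one-sided limits therefore equal
\[
\int_0^T\Big(\phi\langle A-F,v\rangle-\frac\varrho2\dot\phi\|v\|^2\Big)\dd t .
\]
This number is nonnegative by the limit $\tau\downarrow0$, and
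nonpositive by the limit $\tau\uparrow0$. Hence it is zero, and
\eqref{work} follows from the continuity of $\varrho v$.
\end{proof}

\begin{remark}[A body against a rigid obstacle]
The proof applies without change to a single bounded Lipschitz domain in
any dimension. Take for $\cC$ the displacements satisfying a Signorini
condition on part of the boundary, with or without a gap. This gives the
energy balance for the classical dynamic Kelvin--Voigt contact problem
considered in \cite{Ste}.
\end{remark}

We turn to the adhesive. Note that $p,p_+,p_-\in W^{1,1}(0,T;L^1(\GC))$
whenever $u\in W^{1,2}(0,T;V)$.

\begin{lemma}\label{l:z}
Let $z$ be admissible.
\begin{itemize}
\item[\rm(a)] If $\pi\ge0$, then $t\mapsto I_t(\pi,z)$ is nonnegative and
nondecreasing.
\item[\rm(b)] If $u(0)=u_0$ and \eqref{semi} holds, then for all
$t\in(0,T]$ we have $z(t)p_+(t)=0$ and
$I_t(p,z)=\delta_0-I_t(p_-,z)\le\delta_0$.
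\end{itemize}
\end{lemma}

\begin{proof}
(a) For a partition $t'=t_0<\dots<t_m=t$, summation by parts gives
\begin{multline*}
0\le\sum_j\int_{\GC}\pi(t_j)\big(z(t_{j-1})-z(t_j)\big)\\
=\int_{\GC}\big(z(t')\pi(t')-z(t)\pi(t)\big)
+\sum_j\int_{t_{j-1}}^{t_j}\!\int_{\GC}z(t_{j-1})\dot\pi .
\end{multline*}
The map $z$ is bounded, and continuous into $L^1(\GC)$ outside a
countable set of times. As the mesh tends to zero, the right side
therefore tends to $I_t(\pi,z)-I_{t'}(\pi,z)$. Also $I_0(\pi,z)=0$.

(b) For a.a.\ $t'<t$ we have $0\le z(t)p_+(t')\le z(t')p_+(t')=0$.
Letting $t'\uparrow t$ gives $z(t)p_+(t)=0$. Since $\partial_t(p_+)=0$
a.e.\ on $\{p_+=0\}$, we also have $z\,\partial_t(p_+)=0$ a.e. Thus
$I_t(p_+,z)=\delta_0$, and we apply (a) to $p_-$.
\end{proof}

\begin{lemma}\label{l:id}
Let $u\in W^{1,2}(0,T;V)$ with $u(0)=u_0$, let $z$ be admissible, and let
$\theta\in L^2(Q)$. If Definition~\ref{d:sol}{\rm(i)} holds, then
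$\varrho\dot u\in C([0,T];H)$ and, for all $t$,
\begin{equation}\label{id}
\cE(t)+\int_0^t\!\!\int_{\Omega_*}s+\cR(z(t)-z_0)+I_t(p,z)
=\cE_0+\int_0^t\langle L,\dot u\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The functional \eqref{A} belongs to $L^2(0,T;V^*)$, so
Proposition~\ref{p:work} applies. Taking $y=u\pm\varphi$ in \eqref{VI},
with $\varphi\in C^1([0,T];V_0)$ and $\varphi(T)=0$, shows that
$\varrho\dot u(0)=\varrho\dot u_0$. Since
$\dot p=\kappa\J u\cdot\J{\dot u}$, definition \eqref{It} gives
\begin{multline}\label{surf}
\int_0^t\!\!\int_{\GC}\kappa z\J u\cdot\J{\dot u}\\
=\Big[\int_{\GC}z\Big(\frac\kappa2|\J u|^2-a_0\Big)\Big]_0^t
+\cR(z(t)-z_0)+I_t(p,z).
\end{multline}
Inserting this into \eqref{work} yields \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Add \eqref{id} at $t=T$ to \eqref{heat} with $\zeta=1$. The result shows
that in Definition~\ref{d:sol}(ii) the right side exceeds the left side
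by exactly $I_T(p,z)$. Hence $I_T(p,z)\ge0$. Since $\delta_0=0$,
Lemma~\ref{l:z} forces $I_t(p_-,z)=0$ for all $t$. Therefore
$I_t(p,z)=0$ for all $t$, which proves both equalities.
\end{proof}

\section{Regularization}\label{s:reg}

We penalize the constraint, give the flow rule a finite rate, and
truncate the thermal terms. Let $\Pi$ be the projection of
$L^2(\GC;\R^d)$ onto the nonempty closed convex set $\mathbf K$. For
$n\in\mathbb N$ put
\begin{gather*}
\beta_n(\xi)=n(\xi-\Pi\xi),\qquad \Theta_n=\min\{\Theta,n\},\\
\eta^n(\xi,z)=\min\{\eta_1(x,\xi),n\}z+\min\{\eta_0(x,\xi),n\}.
\end{gather*}
Let $G_n$, $g_n$, $w_{0n}$ be the minima of $G$, $g$, $w_0$ with $n$. By
(A2), $\Theta$ is locally Lipschitz, so $\Theta_n$ is Lipschitz.

\begin{problem}\label{pb}
Find $(u,z,w)$ with $u(0)=u_0$, $\varrho\dot u(0)=\varrho\dot u_0$,
$z(0)=z_0$ and $w(0)=w_{0n}$, such that for a.a.\ $t$, all $y\in V$ and
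all $\zeta\in W^{1,2}(\Omega_*)$
\begin{subequations}\label{reg}
\begin{align}
&\varrho\langle\ddot u,y\rangle+\langle A-F,y\rangle
+\int_{\GC}\beta_n(\J u)\cdot\J y=0,\label{reg-u}\\
&\dot z=-nz\min\{p_+,1\},\label{reg-z}\\
&\langle\dot w,\zeta\rangle
+\int_{\Omega_*}\cK(e(u),w)\nabla w\cdot\nabla\zeta
+\int_{\GC}\eta^n(\J u,z)\J\theta\J\zeta\nonumber\\
&\qquad=\int_{\Omega_*}\big(\min\{s,n\}+G_n\big)\zeta
+\int_{\partial\Omega}g_n\zeta+\int_{\GC}a_1|\dot z|\{\zeta\}.
\label{reg-w}
\end{align}
\end{subequations}
Here $\theta=\Theta_n(w)$, and $s$, $p$, $A$ are given by \eqref{sigma}
and \eqref{A}.
\end{problem}

Young's inequality gives $s\ge-C\theta^2$. In particular, $\min\{s,n\}$
is bounded for fixed $n$.

\begin{lemma}[Existence for Problem~\ref{pb}]\label{l:reg}
Problem~\ref{pb} has a solution with $z$ admissible and
\begin{gather*}
u\in W^{1,2}(0,T;V),\qquad\varrho\dot u\in C([0,T];H),\qquad
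\varrho\ddot u-F\in L^2(0,T;V^*),\\
w\in L^2(0,T;W^{1,2}(\Omega_*))\cap W^{1,2}(0,T;W^{1,2}(\Omega_*)^*).
\end{gather*}
Moreover $w\ge\chi_0e^{-C_1t}\ge0$, where
$\chi_0=\min\{1,\operatorname{ess\,inf}w_0\}$ and $C_1$ does not depend
on $n$.
\end{lemma}

\begin{proof}
Let $X=L^2(\SC;\R^d)\times L^2(0,T;W^{3/4,2}(\Omega_*))$. Given
$(\xi,\bar w)\in X$, put $\theta=\Theta_n(\bar w)$ and replace $\J u$ by
$\xi$ in $p$ and in all integrals over $\GC$. Then \eqref{reg-z} gives
\[
z(t)=z_0\exp\Big(-n\int_0^t\min\{p_+,1\}\Big),\qquad|\dot z|\le n .
\]
Next, \eqref{reg-u} is a linear Kelvin--Voigt problem. By Korn's
inequality and standard linear theory, it has a unique solution with the
stated regularity. This solution depends continuously on the forcing in
$L^2(0,T;V^*)$, and
\begin{equation}\label{gron}
\|u(t)\|_V^2+\int_0^t\|\dot u\|_V^2
\le C_n\Big(1+\int_0^t\|\xi\|^2_{L^2(\GC)}\Big).
\end{equation}
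Finally, we solve the linear parabolic equation \eqref{reg-w} with
conductivity $\cK(e(u),\bar w)$. Its data are bounded, so $w$ is bounded
in the stated space by a constant depending only on $n$.

The map $S(\xi,\bar w)=(\J u,w)$ sends bounded subsets of $X$ to
precompact ones, by the Aubin--Lions lemma. To check continuity, let
$(\xi_j,\bar w_j)$ converge in $X$. Then $z_j$, $\dot z_j$, $\theta_j$
and the traces $\theta_j^\pm$ converge boundedly in measure. Hence $u_j$
converges in $W^{1,2}(0,T;V)$. The coefficients and data of the parabolic
equation then converge boundedly in measure, and $w_j$ converges by
compactness and uniqueness.

If $(\xi,\bar w)=\lambda S(\xi,\bar w)$ with $\lambda\in[0,1]$, then
\eqref{gron} and Gronwall's lemma bound $(\xi,\bar w)$ in $X$. Schaefer's
theorem now gives a fixed point.

Where $w\le1$ we have $\Theta(w)\le Cw_+$, and therefore
$\min\{s,n\}\ge-C_1w_+$. Put $\chi(t)=\chi_0e^{-C_1t}$ and test
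\eqref{reg-w} by $\min\{w-\chi,0\}$. The term containing $\eta^n$ is
nonnegative by monotonicity. On $\{w<\chi\}$ we have
\[
\min\{s,n\}-\dot\chi\ge C_1(\chi-w_+)\ge0 .
\]
So $\int_\Omega(w-\chi)_-^2$ is nonincreasing, and it vanishes at $t=0$.
\end{proof}

From now on the subscript $n$ marks these solutions and the quantities
formed from them. Testing \eqref{reg-u} by $\dot u_n$ and using
\eqref{surf}, we get
\begin{multline}\label{id-n}
\cE_n(t)+\frac n2\dist^2(\J{u_n(t)},\mathbf K)
+\int_0^t\!\!\int_{\Omega_*}s_n+\cR(z_n(t)-z_0)+I_t(p_n,z_n)\\
=\cE_0+\int_0^t\langle L,\dot u_n\rangle .
\end{multline}
Since $\dot z_n=0$ where $p_n\le0$,
\begin{equation}\label{In}
I_t(p_n,z_n)=I_t((p_n)_+,z_n)\ge0 .
\end{equation}

\begin{lemma}[A priori estimates]\label{l:est}
Assume \eqref{H}. For $1<r<\frac{d+2}{d+1}$, the following are bounded
independently of $n$:
\begin{itemize}
\item[\rm(a)] $u_n$ in $W^{1,2}(0,T;V)$, $\varrho\dot u_n$ in
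$L^\infty(0,T;H)$, $\varrho\ddot u_n-F$ in $L^2(0,T;V_0^*)$, and
$n\dist^2(\J{u_n},\mathbf K)$ in $L^\infty(0,T)$;
\item[\rm(b)] $w_n$ in $C([0,T];L^1(\Omega))\cap
L^r(0,T;W^{1,r}(\Omega_*))$, and $\dot w_n$ in
$L^1(0,T;W^{1,r'}(\Omega_*)^*)$.
\end{itemize}
Moreover, the functions $\theta_n^2$ are uniformly integrable on $Q$.
\end{lemma}

\begin{proof}
\emph{Total energy.} Add \eqref{reg-w}, tested by $1$ and integrated in
time, to \eqref{id-n}. By \eqref{In} and $\min\{s_n,n\}\le s_n$,
\[
\cE_n(t)+\frac n2\dist^2(\J{u_n(t)},\mathbf K)+\int_\Omega w_n(t)
\le C+\int_0^t\langle L,\dot u_n\rangle .
\]
We integrate the term with $\ell$ by parts in time and use (A3) and
Korn's inequality. This gives
\[
\Big|\int_0^t\langle L,\dot u_n\rangle\Big|
\le C\Big(1+\sup_{[0,T]}\|e(u_n)\|_{L^2}
+\sqrt\varrho\,\sup_{[0,T]}\|\dot u_n\|\Big).
\]
Taking the supremum over $t$, we bound $u_n$ in $L^\infty(0,T;V)$,
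$\varrho\dot u_n$ in $L^\infty(0,T;H)$, $w_n$ in $C([0,T];L^1(\Omega))$,
the penalty, and the work of $L$. Put $Y_n=\int_Q\theta_n^2<\infty$. Then
\eqref{id-n} and Young's inequality give
\begin{equation}\label{Y}
\int_Q\big(|e(\dot u_n)|^2+|s_n|\big)\le C(1+Y_n).
\end{equation}

\emph{Level sets.} For $k>0$, test \eqref{reg-w} by
$y_k=\min\{w_n,k\}$. The term containing $\eta^n$ is again nonnegative,
and $\int_{\SC}a_1|\dot z_n|\le C$. Since also
$\int_\Omega y_k^2\le k\int_\Omega w_n$, we find
\begin{equation}\label{trunc}
\int_0^T\|y_k\|^2_{W^{1,2}(\Omega_*)}\le Ck(1+Y_n).
\end{equation}
We apply the Gagliardo--Nirenberg inequality
$\|y\|_{L^{\gamma+1}}^{\gamma+1}\le C\|y\|_{L^1}^{2/d}\|y\|^2_{W^{1,2}}$
on $\Omega_\pm$. It shows that the space-time measure of the level sets
satisfies
\begin{equation}\label{level}
|\{w_n>k\}|\le C(1+Y_n)k^{-\gamma}.
\end{equation}
Hence, for $\lambda\ge1$,
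\begin{equation}\label{tail}
\int_Q(\theta_n^2-\lambda^2)_+
\le2\int_\lambda^\infty\tau\,|\{w_n>h(\tau)\}|\dd\tau
\le C(1+Y_n)\int_\lambda^\infty\frac{\tau\dd\tau}{h(\tau)^\gamma}.
\end{equation}
By \eqref{H}, a large $\lambda$ independent of $n$ gives
$Y_n\le\lambda^2|Q|+\frac12(1+Y_n)$. So $Y_n$ is bounded, and
\eqref{tail} then gives uniform integrability. Part (a) follows from
\eqref{Y}, Korn's inequality, and \eqref{reg-u} tested by $y\in V_0$.

By \eqref{trunc} and \eqref{level}, with $k=\lambda^{d/(d+1)}$,
\[
|\{|\nabla w_n|>\lambda\}|\le C\big(k^{-\gamma}+k\lambda^{-2}\big)
\le C\lambda^{-(d+2)/(d+1)}.
\]
Thus $w_n$ is bounded in $L^r(0,T;W^{1,r}(\Omega_*))$.

\emph{The interface term.} For $\theta\ge2$ we have
$\frac38\theta^2h(\theta)^{-\gamma}
\le\int_{\theta/2}^\theta\tau h(\tau)^{-\gamma}\dd\tau\le C$. Therefore
\begin{equation}\label{growth}
\Theta(w)\le C(1+w)^{\gamma/2},\qquad\text{where }\gamma/2\le1.
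\end{equation}
Put $q=4\gamma/5$, so that $q=8/5$ if $d=2$ and $q=4/3$ if $d=3$. As
$r\uparrow\frac{d+2}{d+1}$, the trace exponent $(d-1)r/(d-r)$ tends to
$2$ and to $10/7$, respectively. Both limits exceed $q$. So for some
allowed $r$ and some $\varsigma<1$, the trace map
\begin{equation}\label{trace}
W^{\varsigma,r}(\Omega_\pm)\to L^q(\GC)\quad\text{is continuous.}
\end{equation}
By \eqref{growth}, the traces $\theta_n^\pm$ are bounded in
$L^1(0,T;L^{8/5}(\GC))$. By (A2), $\eta^n(\J{u_n},z_n)$ is bounded in
$L^\infty(0,T;L^3(\GC))$. The products are thus bounded in $L^1(\SC)$.
Since $W^{1,r'}(\Omega_\pm)\subset C(\overline{\Omega_\pm})$, the bound
on $\dot w_n$ follows from \eqref{reg-w}.
\end{proof}

\section{Limit passage with $n\to\infty$ and proof of
Theorem~\ref{t:ex}}\label{s:limit}

\noindent\textbf{Step 0: convergent subsequences.}
By Lemma~\ref{l:est}(a) and the Arzel\`a--Ascoli theorem, along a
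subsequence,
\begin{equation}\label{cu}
\begin{gathered}
u_n\weakto u\ \text{ in }W^{1,2}(0,T;V),\qquad
u_n\to u\ \text{ in }C([0,T];H),\\
\J{u_n}\to\J u\ \text{ in }C([0,T];L^m(\GC;\R^d))\ \text{ for }m<4 .
\end{gathered}
\end{equation}
In particular, $u_n(t)\weakto u(t)$ in $V$ for all $t$, and $p_n\to p$ in
$C([0,T];L^1(\GC))$.

If $\varrho>0$, then $\dot u_n\weaksto\dot u$ in $L^\infty(0,T;H)$, and
the $\dot u_n$ are equicontinuous with values in $V_0^*$. We apply the
Aubin--Lions--Simon theorem \cite{Sim} to $V\Subset H\subset V_0^*$ and
obtain
\begin{equation}\label{cv}
\dot u_n\to\dot u\ \text{ in }L^2(0,T;H),\qquad
\dot u_n(t)\weakto\dot u(t)\ \text{ in }H\ \text{ for all }t .
\end{equation}

Helly's selection principle gives an admissible $z$ with
$z_n(t)\weaksto z(t)$ in $L^\infty(\GC)$ for all $t$. Then
$z_n\weaksto z$ in $L^\infty(\SC)$. By \eqref{It},
$I_T(a_1\zeta,z_n)\to I_T(a_1\zeta,z)$ for smooth $\zeta$. The masses are
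bounded, so
\begin{equation}\label{cmu}
a_1|\dot z_n|\weaksto\mu_z\quad
\text{as measures on }[0,T]\times\overline{\GC}.
\end{equation}

Lemma~\ref{l:est}(b), \cite{Sim} and Helly's principle give a limit $w$
with $w(0)=w_0$ and the regularity required in Definition~\ref{d:sol}.
The convergence $w_n\to w$ is weak in $L^r(0,T;W^{1,r}(\Omega_*))$,
strong in $L^r(0,T;W^{\varsigma,r}(\Omega_*))$ for $\varsigma<1$, and
a.e.\ in $Q$. Also $w_n(t)\weakto w(t)$ in $W^{1,r'}(\Omega_*)^*$ for all
$t$. The lower bound of Lemma~\ref{l:reg} passes to $w$, which proves the
assertion on positivity.

Set $\theta=\Theta(w)$. Vitali's theorem, together with \eqref{growth}
and \eqref{trace}, gives
\begin{equation}\label{ctheta}
\theta_n\to\theta\ \text{ in }L^2(Q),\qquad
\theta_n^\pm\to\theta^\pm\ \text{ in }L^1(0,T;L^{8/5}(\GC)).
\end{equation}

\noindent\textbf{Step 1: the momentum inclusion.}
The bound on the penalty gives $u(t)\in\cC$ for all $t$. Let $y$ be a
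test function for \eqref{VI}. By the variational characterization of
$\Pi$,
\[
\int_{\GC}\beta_n(\J{u_n})\cdot\J{y-u_n}\le0 .
\]
Testing \eqref{reg-u} by $y-u_n$ and integrating by parts in time, we see
that $(u_n,z_n,\theta_n)$ satisfies \eqref{VI}.

All terms of this inequality converge by Step 0, except possibly
\begin{multline*}
-\int_Q\big(\bbD e(\dot u_n)+\bbC e(u_n)\big){:}e(u_n)\\
=-\frac12\Big[\int_{\Omega_*}\bbD e(u_n){:}e(u_n)\Big]_0^T
-\int_Q\bbC e(u_n){:}e(u_n).
\end{multline*}
This expression is weakly upper semicontinuous, so \eqref{VI} holds in
the limit. By Lemma~\ref{l:id}, we have $\varrho\dot u\in C([0,T];H)$,
and the limit satisfies \eqref{id}.

\medskip\noindent\textbf{Step 2: semistability.}
Integrating \eqref{reg-z}, we get
\[
\int_{\SC}z_n\min\{(p_n)_+,1\}\le\frac{|\GC|}n .
\]
The limit of this inequality is \eqref{semi}. Lemma~\ref{l:z}(b) now
gives $I_t(p,z)\le\delta_0$ for $t>0$.

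We need the opposite bound for the approximations. Let $0<t'\le t$. The
functions $\dot p_n$ are bounded in $L^2(0,T;L^1(\GC))$. By \eqref{In},
Lemma~\ref{l:z}(a) and \eqref{It},
\[
I_t(p_n,z_n)\ge I_{t'}((p_n)_+,z_n)
\ge\delta_0-\int_{\GC}z_n(t')\,(p_n)_+(t')-C\sqrt{t'} .
\]
The last integral tends to $\int_{\GC}z(t')p_+(t')$, which is zero by
Lemma~\ref{l:z}(b). Letting $t'\downarrow0$, we conclude that
\begin{equation}\label{Ilim}
\liminf_{n\to\infty}I_t(p_n,z_n)\ge\delta_0\ge I_t(p,z)
\qquad\text{for }t\in(0,T].
\end{equation}

\noindent\textbf{Step 3: mechanical energy equality and strong
convergence.}
Fix $t>0$ and compare \eqref{id-n} with \eqref{id}. The work of $L$, the
term $\cR(z_n(t)-z_0)$ and the integral of
$\theta_n\bbB{:}e(\dot u_n)$ converge, by Step 0. Moreover
$\liminf\cE_n(t)\ge\cE(t)$, and the penalty is nonnegative. Using
\eqref{Ilim}, we obtain
\[
\limsup_{n\to\infty}\int_0^t\!\!\int_{\Omega_*}\bbD e(\dot u_n){:}e(\dot u_n)
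+\delta_0
\le\int_0^t\!\!\int_{\Omega_*}\bbD e(\dot u){:}e(\dot u)+I_t(p,z).
\]
The viscous term is weakly lower semicontinuous, and
$I_t(p,z)\le\delta_0$. Hence $I_t(p,z)=\delta_0$, which turns \eqref{id}
into \eqref{mech}. It also follows that the viscous term converges. For
$t=T$ this gives
\begin{equation}\label{strong}
e(\dot u_n)\to e(\dot u)\quad\text{and}\quad e(u_n)\to e(u)
\qquad\text{in }L^2(Q;\R^{d\times d}).
\end{equation}

\noindent\textbf{Step 4: the enthalpy equation and the total energy.}
Test \eqref{reg-w} by a function $\zeta$ as in
Definition~\ref{d:sol}(iv), and integrate by parts in time. We pass to
the limit term by term.

By \eqref{ctheta} and \eqref{strong}, $\min\{s_n,n\}\to s$ in $L^1(Q)$.
The matrices $\cK(e(u_n),w_n)$ converge boundedly in measure to
$\cK(e(u),w)$. Together with $\nabla w_n\weakto\nabla w$ in $L^r$, this
identifies the diffusion term.

Next, use \eqref{cu} with $m=32/9$. By (A2),
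\[
\min\{\eta_i(\cdot,\J{u_n}),n\}\to\eta_i(\cdot,\J u)
\quad\text{in }C([0,T];L^{8/3}(\GC)).
\]
By \eqref{ctheta}, the products of these functions with $\J{\theta_n}$
converge strongly in $L^1(\SC)$. They can therefore be paired with
$z_n\weaksto z$.

The heat from debonding converges by \eqref{cmu}, and the remaining terms
are linear. This proves \eqref{heat}.

Taking instead $\zeta=1$ on $(0,t)$, we get for every $t$
\[
\int_\Omega w(t)=\int_\Omega w_0
+\int_0^t\Big(\int_{\Omega_*}(s+G)+\int_{\partial\Omega}g\Big)
+\cR(z(t)-z_0).
\]
Adding \eqref{mech} gives \eqref{total}. Since $\delta_0\ge0$, this
implies Definition~\ref{d:sol}(ii). Theorem~\ref{t:ex} is proved.\qed

\section{Nonexistence and proof of Theorem~\ref{t:sharp}}\label{s:sharp}

The idea is that a concentrated amount of heat must spread through all
intermediate length scales. The mechanical coupling can remove it at only
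boundedly many of them. At each remaining scale the heat contributes to
$\int\theta^2$, and these contributions are not summable when \eqref{H}
fails. The argument takes place in the interior of one body.

We may assume $0\in\Omega_+$. In this section $r$ denotes a radius of the
form $2^{-j}$, $B_r$ is the ball centred at $0$, and
$Q_r=(0,r^2)\times B_r$. Let $N\in\mathbb N$ be so large that $R=2^{-N}$
satisfies $\overline{B_R}\subset\Omega_+$ and $R^2\le T$. Let
$\mathcal S_N$ be the set of pairs $(w_0,G)$ that admit an energetic
solution on an interval containing $[0,R^2]$, with
\begin{multline}\label{N}
\|\dot u\|_{L^2(0,R^2;V)}+\|\theta\|_{L^2((0,R^2)\times\Omega)}
+\|w\|_{L^1(0,R^2;W^{1,1}(\Omega_*))}\\
+\|w_0\|_{L^1(\Omega)}+\|G\|_{L^1(Q)}\le N .
\end{multline}
Every solvable pair belongs to some $\mathcal S_N$.

\begin{lemma}[No concentration]\label{l:conc}
Under the assumptions of Theorem~\ref{t:sharp}, for every such $N$ and
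every $m>0$ there is $\epsilon\in(0,R)$ such that
\[
\int_{B_\epsilon}w_0+\int_{Q_\epsilon}G<m
\qquad\text{for all }(w_0,G)\in\mathcal S_N .
\]
\end{lemma}

\begin{proof}
Constants may depend on $N$, $m$ and the fixed coefficients, but not on
$(w_0,G)$, on the solution, or on $r$. Time integrals are taken over
$(0,R^2)$. Write $v=\dot u$. By \eqref{N}, $\sigma$ is bounded in $L^2$
and $s$ is bounded in $L^1$. Moreover,
\[
\varrho\dot v=\dive\sigma\ \text{ in }L^2(0,R^2;V_0^*),\qquad
\varrho v(0)=0 .
\]
Fix $\phi\in C_c^\infty((-1,1)\times B_1)$ with $0\le\phi\le1$ and
$\phi=1$ on $\overline{Q_{1/2}}$. Put $\phi_r(t,x)=\phi(t/r^2,x/r)$.

\emph{Step 1: the net heat production is small at most scales.} We claim
that
\begin{equation}\label{sum}
\sum_{r\le R}\Big|\int s\,\phi_r\Big|^2\le C .
\end{equation}
We have $s=\sigma{:}e(v)-\bbC e(u){:}e(v)$. Since $u(t)=\int_0^tv$, the
second part contributes at most $Cr^2$ to $|\int s\phi_r|$.

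Let $\varrho>0$. We test the momentum equation by $\phi_rv$. This is
legitimate because, after multiplication by a cut-off function supported
in $\Omega_+$, the velocity lies in
$L^2(0,R^2;V_0)\cap W^{1,2}(0,R^2;V_0^*)$. We obtain
\[
\int\phi_r\,\sigma{:}e(v)
=\frac\varrho2\int\dot\phi_r|v|^2-\int\sigma v\cdot\nabla\phi_r .
\]
The modulus of the right side is at most $C(b_r^2+b_r)$, where
$b_r^2=r^{-2}\int_{Q_r}|v|^2$. By \eqref{interp} and Hardy's inequality
in time,
\[
\sum_rb_r^2\le C\int_0^{R^2}\frac{\|v(t)\|^2}t\dd t
\le C\|v\|_{L^2(V)}\Big\|\frac vt\Big\|_{L^2(V_0^*)}
\le C\|v\|_{L^2(V)}\|\dot v\|_{L^2(V_0^*)}\le C .
\]

Let $\varrho=0$. We test instead by $\phi_r(v-v_r)$, where $v_r(t)$ is
the mean of $v(t)$ over $B_r$. This gives
$|\int\phi_r\sigma{:}e(v)|\le Cb_r$, now with
$b_r^2=r^{-2}\int_{Q_r}|v-v_r|^2$. The Sobolev--Poincar\'e and H\"older
inequalities give
\[
\|v-v_r\|^2_{L^2(B_r)}\le C\|\nabla v\|^2_{L^{2d/(d+2)}(B_r)}
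\le Cr\int_{B_r}|x|\,|\nabla v|^2 .
\]
Since $\sum_{r>|x|}|x|/r\le2$, we again have $\sum_rb_r^2\le C$. This
proves \eqref{sum} in both cases.

Call $r\le R$ \emph{good} if $|\int s\phi_r|\le m/2$. By \eqref{sum},
there is an integer $M=M(N,m)$ such that at most $M$ radii are not good.

\emph{Step 2: a weak-type bound.} Extend $\phi_Rw$ by zero to
$\R^{1+d}$. By \eqref{heat}, it solves the heat equation with right side
\[
\phi_R(0)w_0\,\delta_{t=0}+\mathbf 1_{t>0}
\big(\phi_R(s+G)+w\dot\phi_R-2\nabla\phi_R\cdot\nabla w-w\Delta\phi_R\big).
\]
By \eqref{N}, this is a measure of total variation at most $C$. Since
$\phi_Rw$ has compact support, it is the convolution of this measure with
the heat kernel. The integral of any translate of the heat kernel over a
set $E\subset\R^{1+d}$ is at most $\tau+|E|(4\pi\tau)^{-d/2}$, for every
$\tau>0$. Choosing $\tau=|E|^{2/(d+2)}$, we get
\begin{equation}\label{weak}
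\int_Ew\le C|E|^{2/(d+2)}\qquad\text{for measurable }E\subset Q_{R/2}.
\end{equation}

\emph{Step 3: each good scale contributes to $\int\theta^2$.} Suppose
that $\int_{B_\epsilon}w_0+\int_{Q_\epsilon}G\ge m$, and let
$r\in[2\epsilon,R/2]$ be good. By \eqref{heat} and $w_0,G\ge0$,
\[
-\int w\big(\dot\phi_r+\Delta\phi_r\big)
=\int_\Omega w_0\phi_r(0)+\int(G+s)\phi_r\ge\frac m2 .
\]
The integrand on the left vanishes outside $U_r=Q_r\setminus Q_{r/2}$,
and $|\dot\phi_r+\Delta\phi_r|\le Cr^{-2}$. Hence $\int_{U_r}w\ge cr^2$
for some $c>0$.

Choose $\delta>0$ with $\delta|Q_1|\le c/2$, and let
$E_r=U_r\cap\{w>\delta r^{-d}\}$. Then $\int_{E_r}w\ge cr^2/2$, so
\eqref{weak} gives $|E_r|\ge c'r^{d+2}$ with $c'>0$. The sets $U_r$ are
disjoint. Therefore
\begin{equation}\label{contra}
N^2\ge\int\theta^2\ge c'\!\!\sum_{\substack{2\epsilon\le r\le R/2\\
r\text{ good}}}\!\!r^{d+2}\,\Theta(\delta r^{-d})^2 .
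\end{equation}

\emph{Step 4: conclusion.} Put $k_j=\delta2^{jd}$ and
$\tau_j=\Theta(k_j)$, so that $\tau_j\to\infty$. Since $d\gamma=d+2$,
\[
\int_{\tau_{j-1}}^{\tau_j}\frac{\tau\dd\tau}{h(\tau)^\gamma}
\le\frac{\tau_j^2}{2k_{j-1}^\gamma}
=C\,2^{-j(d+2)}\,\Theta(\delta2^{jd})^2 .
\]
As \eqref{H} fails, the series
$\sum_{r\le R/2}r^{d+2}\Theta(\delta r^{-d})^2$ diverges. So we can pick
$M+1$ disjoint finite sets of radii $r\le R/2$, over each of which the
sum exceeds $N^2/c'$. Choose $\epsilon$ so that $2\epsilon$ is smaller
than all these radii. These choices do not depend on $(w_0,G)$. At least
one of the $M+1$ sets consists of good radii only, which contradicts
\eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Fix $G$ and $N$. Let $\bar w_0\in L^1_+(\Omega)$ and $m>0$ be arbitrary,
and take $\epsilon$ from Lemma~\ref{l:conc}. The closure of
$\{w_0:(w_0,G)\in\mathcal S_N\}$ is contained in
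$\{w_0:\int_{B_\epsilon}w_0\le m\}$. It therefore misses the function
\[
\bar w_0+2m|B_\epsilon|^{-1}\mathbf 1_{B_\epsilon},
\]
whose distance from $\bar w_0$ is $2m$. So this set is nowhere dense, and
the union over $N$ is meagre. This proves (a). For (b), fix $w_0$ and
perturb the heat source by $2m|Q_\epsilon|^{-1}\mathbf 1_{Q_\epsilon}$
instead.
\end{proof}

\end{document}
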